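\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\SM}{{\rm SM}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf Causality sum rules for the CSM concept and its tests}
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

In the Compositeness Standard Model (CSM) the Higgs boson and the top quark are composite, while the SM is recovered at low energy. We show that causality then fixes the sign of the integrated effect in $e^+e^-$ annihilation. For any number of final particles, and in each bin of energy fractions and angles combined with its conjugate, the interference with the SM amplitude integrates to zero over $\sqrt s$. The area under the cross section can therefore only increase. We also obtain $\int d\sqrt s\,s^{-1}\ln(\sigma/\sigma_\SM)\ge0$. These results hold to all orders in the binding dynamics, at Born level in the SM couplings and with the SM masses neglected. They exclude the usual decreasing form factors, and they show that a suppression over a finite range requires an exponentially large excess above it. Conversely, for pair production, every positive bounded rational ratio $\sigma/\sigma_\SM$ obeying the inequality is produced by a local gauge invariant model. We apply the sum rules to $e^+e^-\to H,Z,W$ or $t$ + anything, and strengthen them with unitarity.

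\vspace{0.5cm}
PACS numbers: 12.60.Rc, 11.55.Hx, 11.55.Fv; Composite models

\section{INTRODUCTION}

The Higgs boson and the top quark may be bound states of a dynamics which we cannot yet compute. It is therefore useful to know which signals follow from general principles.\\

\noindent\underline{Why new CSM constraints?}\\
The CSM concept of Renard \cite{Renard} assumes that compositeness leaves the SM intact at low energy and first appears through form factors. His illustrations use
\bq
F(s)=\frac{s_0+M^2}{s+M^2},\label{FF}
\eq
where $M$ is a few TeV and $s_0\ll M^2$. By requiring that the SM cancellations in a few $2\to2$ amplitudes survive, he finds that the form factors must have a common shape, or else that the top mass must depend on $s$. The shape itself is left free, and the Goldstone equivalence is assumed. Similar decreasing shapes have since been used for off-shell Higgs production \cite{GHM}, including in a CMS measurement \cite{CMS}. We ask here which shapes are possible, for exclusive and for inclusive processes.\\

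\noindent\underline{What is already known?}\\
Form factors have been computed in specific models \cite{BB}. Gauge invariant nonlocal top Yukawa couplings are constructed in \cite{BPR,BBW}, and analytic parametrizations of them are fitted to data in \cite{BBW}. Dips caused by destructive interference are studied in \cite{CMR}, for $2\to2$ amplitudes with a resonance or a positive spectral density.

Two older ideas are the basis of our work. The first is the use of sum rules for the logarithm of the modulus of the pion form factor \cite{pion}, which are analogous to Bode's integrals in circuit theory \cite{Bode}. For a single two-body form factor, our eq.(\ref{log}) is the massless version of one of them, with zeros allowed. The second is the analyticity of multiparticle form factors under a complex rescaling of all momenta. It was used to compute anomalous dimensions in \cite{CHW} and matching coefficients in \cite{DD}.\\

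\noindent\underline{What is added?}\\
We obtain sum rules for the cross sections themselves, at any multiplicity and bin by bin. They need no mass gap, no resonance model and no assumption on the sign of a spectral density. To our knowledge the following results are new: the area rule (\ref{area}), the multiparticle form of (\ref{log}), its converse in a gauge invariant model, and the inclusive bounds (\ref{shape}), (\ref{unit1}), (\ref{unit2}) and (\ref{Y}).\\

Contents: Sect.2 states the assumptions. In Sect.3 we (1) derive the sum rules, (2) find the allowed shapes in pair production, and (3) treat the inclusive processes. We then list the limitations. Sect.4 is a summary.

\section{Causal CSM description}

\noindent\underline{Approximations}\\
We write $E=\sqrt s$ and neglect the SM masses and $s_0$. The states $W_L,Z_L$ are then the Goldstone bosons \cite{CG}. The electron is elementary and couples only to the gauge fields. The binding dynamics is treated exactly. SM radiative corrections are dropped, and in particular no loop passes through the electron line.

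We consider annihilation processes, in which the two beams lie on the same fermion line. Examples are $e^+e^-\to ZH$, $WW$, $t\bar t$, $t\bar tH$, $t\bar tZ$, $t\bar bW$ and $WWZ$. Initial state radiation and neutrino exchange are included. Each gauge boson leaving the electron line is either a final particle or produces a subset of the final particles.\\

\noindent\underline{Observables}\\
Let $\Phi$ denote the species, helicities and reduced momenta $n_j=p_j/E$ of all particles, beams included. For $n$ final particles we define the dimensionless amplitude $A(E,\Phi)=E^{n-2}{\cal M}$. Its SM value $A_0(\Phi)$ does not depend on $E$. A cross section has the form
\bq
\sigma(E)=\frac1{E^2}\int d\mu(\Phi)\,|A(E,\Phi)|^2\equiv\frac{\|A(E)\|^2}{E^2},
\qquad r(E)=\frac{\sigma(E)}{\sigma_\SM(E)}.
\eq
The measure $\mu\ge0$ is independent of $E$. It contains the sum over channels, the reduced phase space, the polarizations, and any weights or cuts on angles and energy fractions. The cuts must remove the soft and collinear singularities, and we assume $0<\|A_0\|<\infty$.

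Let $\bar\Phi$ be obtained from $\Phi$ by replacing each particle by its antiparticle, with the same momentum and the opposite helicity. This exchanges the two beam directions, which we restore by a rotation. The beam states $e^-_Le^+_R$ and $e^-_Re^+_L$ are each preserved. We call an observable {\it symmetric} if $\mu$ is invariant under $\Phi\to\bar\Phi$. Any observable becomes symmetric when its conjugate is added to it. The pair production rates used below are already symmetric.\\

\noindent\underline{Assumptions}
\begin{itemize}
\item[(A)] {\it Causality.} $A(E)$ is analytic for $\im E>0$. It is continuous and polynomially bounded in norm for $\im E\ge0$.
\item[(B)] {\it CPT.} For real $E$, $A(-E,\Phi)=\xi(\Phi)A(E,\bar\Phi)^*$, where the phase $\xi$ does not depend on $E$.
\item[(C)] {\it CSM limit.} $\|A(E)-A_0\|=O(|E|^{1+\delta})$ for some $\delta>0$, when $E\to0$ with $\im E\ge0$.
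\end{itemize}
Channels with $A_0=0$, such as those containing new heavy particles, need only satisfy (C) at physical energies.

Property (C) is the CSM concept in a weak form. Operators of dimension six and higher give $A-A_0=O(E^2)$, up to logarithms.

The analyticity in (A) holds graph by graph \cite{CHW,DD}. The propagators along the electron line are powers of $E$. Each piece attached to this line has one incoming leg, and its Feynman parameter denominator is
\bq
\sum_l c_l\,m_l^2-E^2\sum_K c_K\Big(\sum_{j\in K}n_j\Big)^2,\qquad c_l,c_K\ge0,
\eq
where $K$ runs over subsets of final particles. All the squares are non-negative. The denominator therefore has no zero at positive Feynman parameters unless $E^2$ is real and non-negative. Continuing from $E$ to $-E$ reverses the $i0$ prescription and replaces $T$ by $T^\dagger$. CPT then gives (B).

For bound states the same analyticity comes from locality. The reduction formula of \cite{GLZ} for a current $J$ reads
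\bq
\langle p_1\ldots p_k,{\rm out}|J(0)|0\rangle=\int\prod_j d^4x_j\;e^{iE\sum_jn_j\cdot x_j}\,R(x_1,\ldots,x_k).
\eq
Here $R$ is an amputated multiple commutator, contracted with wave functions which scale as a power of $E$. It vanishes unless every $x_j$ lies in the future cone of the origin, where $\sum_jn_j\cdot x_j\ge0$. The exponential is thus damped for $\im E>0$, and the massless particles stay on shell. Like the dispersion relation for forward light scattering \cite{GGT}, this argument presupposes a regular on-shell limit and a polynomial bound. For this reason we list (A) as an assumption.

\section{Three step analysis}

\subsection{1st step: two sum rules}

Let $\sigma_\Delta=\|A-A_0\|^2/E^2$ be the cross section of the non-standard part of the amplitude alone. Under (A)--(C), every symmetric observable satisfies
\bq
\boxed{\;\int_0^\infty dE\,[\sigma(E)-\sigma_\SM(E)]=\int_0^\infty dE\,\sigma_\Delta(E)\;}\label{area}
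\eq
and
\bq
\boxed{\;I[r]\equiv\int_0^\infty\frac{dE}{E^2}\,\ln r(E)\ \ge\ 0.\;}\label{log}
\eq
The value $+\infty$ is allowed in both. By (\ref{area}), $\sigma\le\sigma_\SM$ can hold at all energies only if $A=A_0$. Any compositeness effect must raise the cross section somewhere.\\

\noindent\underline{Projection on the SM amplitude}\\
Define
\bq
f(E)=\frac1{\|A_0\|^2}\int d\mu(\Phi)\,A_0(\Phi)^*A(E,\Phi).\label{f}
\eq
By (A) and (C), $f$ is analytic in the upper half plane and continuous on its closure. It is $O(|E|^N)$ at infinity for some integer $N\ge0$, and it is $1+O(|E|^{1+\delta})$ at the origin. At $E=0$, (B) gives $A_0(\Phi)=\xi A_0(\bar\Phi)^*$. Together with (B) and the symmetry of $\mu$, this implies $f(-E)=f(E)^*$ for real $E$. The Schwarz inequality gives
\bq
|f|^2\le r,\qquad |f-1|^2\le\sigma_\Delta/\sigma_\SM,\label{CS}
\eq
and expanding $\|A_0+(A-A_0)\|^2$ gives
\bq
\sigma-\sigma_\SM=2\|A_0\|^2\,\frac{\re(f-1)}{E^2}+\sigma_\Delta.\label{split}
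\eq
Both terms on the right of (\ref{split}) are integrable at $E=0$.\\

\noindent\underline{Derivation of the area rule}\\
If $\int dE\,\sigma_\Delta$ diverges, the inequality $\sigma\ge\frac12\sigma_\Delta-\sigma_\SM$ shows that both sides of (\ref{area}) are $+\infty$. Suppose that it converges. By (\ref{CS}), $(f-1)/E$ is square integrable. So is $1/E$ away from the origin, and hence $(f-1)/E^2$ is integrable.

For $\lambda>0$ consider the function
\bq
\frac{f(E)-1}{E^2\,(1-i\lambda E)^N}.
\eq
It is analytic in the upper half plane, $O(|E|^{-2})$ at infinity and $O(|E|^{\delta-1})$ at the origin. A large and a small semicircle both contribute zero in the limit, so its integral over the real axis vanishes. Since $|1-i\lambda E|\ge1$, we may take $\lambda\to0$ by dominated convergence. With $f(-E)=f(E)^*$ we obtain
\bq
\int_0^\infty\frac{dE}{E^2}\,\re[f(E)-1]=0.\label{interf}
\eq
Integrating (\ref{split}) now gives (\ref{area}).\\

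\noindent\underline{Derivation of the logarithmic rule}\\
A bounded analytic function $h$ on the upper half plane obeys the Poisson--Jensen inequality \cite{Garnett},
\bq
\ln|h(i\kappa)|\le\frac\kappa\pi\int_{-\infty}^\infty dE\,\frac{\ln|h(E)|}{E^2+\kappa^2},\qquad\kappa>0.\label{PJ}
\eq
We apply it to $h=f/(1-i\lambda E)^N$. The function $\ln|1-i\lambda E|$ equals its own Poisson integral, so (\ref{PJ}) also holds for $f$.

For small $\kappa$ we have $f(i\kappa)\ne0$. Eq.(\ref{PJ}) and the polynomial bound then show that $\ln|f|/(E^2+\kappa^2)$ is absolutely integrable. By (C), so is $\ln|f|/E^2$. Divide (\ref{PJ}) by $\kappa$ and let $\kappa\to0$. The left side is $O(\kappa^\delta)$, and dominated convergence applies on the right. Hence
\bq
\int_0^\infty\frac{dE}{E^2}\,\ln|f(E)|^2\ge0,\label{logf}
\eq
and (\ref{log}) follows from $r\ge|f|^2$.\\

\noindent\underline{An example}\\
Take $A=FA_0$ with
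\bq
F=\frac{1-2iu}{(1-iu)^2},\qquad u=\frac EM,\qquad r=\frac{1+4u^2}{(1+u^2)^2}.\label{ex}
\eq
In units of $\|A_0\|^2/M$, the two sides of (\ref{area}) are $\int_0^\infty du\,(2-u^2)/(1+u^2)^2$ and $\int_0^\infty du\,u^2/(1+u^2)^2$. Both equal $\pi/4$. The formula
\bq
\int_0^\infty\frac{dE}{E^2}\ln\Big(1+\frac{E^2}{a^2}\Big)=\frac\pi a,\qquad\re a>0,\label{int}
\eq
shows that (\ref{log}) is saturated. A form factor may thus vanish asymptotically, provided its modulus exceeds 1 elsewhere.

\subsection{2nd step: the CSM constraint on the shape}

\noindent\underline{Decreasing form factors are excluded}\\
For $e^+e^-\to Z_LH$, or for a pair of right-handed top quarks, the choice (\ref{FF}) gives $r=(1+s/M^2)^{-2}$. By (\ref{int}), $I[r]=-2\pi/M<0$. Any other positive power of (\ref{FF}) fails in the same way.

The function (\ref{FF}) has a spacelike pole, so it is evidently not analytic. One could still hope that it describes the modulus of an acceptable amplitude, or a sum over several amplitudes. Eq.(\ref{log}) shows that no choice of phases or of additional channels gives this ratio under (A)--(C).\\

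\noindent\underline{Suppression over a finite range}\\
Suppose that $r$ is known only for $E<E_0$, and define the deficit
\bq
D=-E_0\int_0^{E_0}\frac{dE}{E^2}\,\ln r(E).
\eq
The measure $d\nu=E_0\,dE/E^2$ has total weight 1 on $E>E_0$, and (\ref{log}) says that $\int d\nu\,\ln r\ge D$. By concavity of the logarithm $\int d\nu\,r\ge e^D$, that is
\bq
\int_{E_0}^\infty dE\,\sigma\ \ge\ e^{D}\int_{E_0}^\infty dE\,\sigma_\SM.\label{price}
\eq
This holds for every symmetric observable. If $r=(1+s/M^2)^{-2}$ up to $E_0=u_0M$, an integration by parts gives
\bq
D=4u_0\arctan u_0-2\ln(1+u_0^2).\label{D}
\eq
For $E_0=M/2$, $M$ and $2M$, the factor $e^D$ is about $1.6$, $5.8$ and $280$.\\

\noindent\underline{The converse}\\
{\it Let $r$ be a rational function of $s$, positive and bounded for $s\ge0$, with $r(0)=1$. Then $r$ is a possible ratio for $e^-_Re^+_L\to Z_LH$, $W_LW_L$ or $t\bar t$ if and only if $I[r]\ge0$. When this holds, $r$ is produced by a local, ghost free, gauge invariant model, at lowest order in the hypercharge coupling $g'$.}

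Necessity is (\ref{log}). For sufficiency we first construct the form factor. Since $r$ has no zero or pole at $s\ge0$, we can write
\bq
r=\frac{\prod_j(1+s/a_j^2)}{\prod_l(1+s/b_l^2)},\qquad\re a_j>0,\quad\re b_l>0,
\eq
where both sets of parameters are closed under complex conjugation. By (\ref{int}), $I[r]=\pi(\sum_j1/a_j-\sum_l1/b_l)$. Put $y=\sqrt{-s}=-iE$ and
\bq
F=\frac{1-\beta y}{1+\beta y}\;\frac{\prod_j(1+y/a_j)}{\prod_l(1+y/b_l)},\qquad\beta=\frac{I[r]}{2\pi}.\label{Fr}
\eq
For real $E$ one has $|F|^2=r$. Because $\beta\ge0$, $F$ is analytic and bounded for $\re y\ge0$, which is the physical sheet. The value of $\beta$ cancels the term linear in $y$, so $F=1+O(s)$.

On the real axis $\im F$ is a bounded odd rational function of $E$. It is therefore $O(1/E)$ at infinity, and it is $O(E^3)$ at the origin. Cauchy's formula gives
\bq
F(s)=1+s\int_0^\infty\frac{dm^2\,c(m^2)}{m^2-s-i0},\qquad c(m^2)=\frac{\im F(m^2)}{\pi m^2},\label{disp}
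\eq
with $\int dm^2|c|<\infty$.

We now generate (\ref{disp}) by a continuum version of gauge invariant vector dominance \cite{KLZ}. Add to the SM neutral vector fields $X^{(m)}_\mu$ which mix with the hypercharge field $B_\mu$:
\bq
{\cal L}_X=\int_0^\infty dm^2\Big[-\frac14X^{(m)}_{\mu\nu}X^{(m)\mu\nu}+\frac{m^2}2X^{(m)}_\mu X^{(m)\mu}-\frac{\epsilon(m^2)}2X^{(m)}_{\mu\nu}B^{\mu\nu}\Big].
\eq
In the covariant derivatives of the Higgs doublet and of the third family, replace
\bq
g'B_\mu\ \to\ g'B_\mu+\int_0^\infty dm^2\,\gamma(m^2)X^{(m)}_\mu,\qquad
\gamma=\sqrt{g'|c|},\quad\epsilon=\gamma\,{\rm sign}\,c.\label{cov}
\eq
The corresponding current is anomaly free, and it is conserved when the Yukawa couplings involving the light families are neglected. The kinetic terms are positive if $\int dm^2\epsilon^2=g'\int dm^2|c|<1$, which holds for small $g'$.

A transverse field $B_\mu$ of virtuality $s$ induces $X^{(m)}_\mu=\epsilon sB_\mu/(m^2-s-i0)$. Since $\gamma\epsilon=g'c$, the combination (\ref{cov}) becomes $g'F(s)B_\mu$. Any further $X$ exchange costs a factor $\gamma^2$, $\gamma\epsilon$ or $\epsilon^2$, which is of order $g'$. A right-handed electron couples only to $B_\mu$ among the SM gauge fields. The three ratios are therefore equal to $|F|^2=r$, as claimed.

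The continuum reaches down to $m=0$, with couplings which vanish there as a power. The constraint is thus optimal under (A)--(C), which do not assume a mass gap. A known gap would give further constraints.\\

\noindent\underline{Comparison with the earlier CSM constraints}\\
The $X^{(m)}$ are Stueckelberg fields coupled to a conserved current, and $\int dm^2\gamma^2$ is finite. The model therefore has the high energy power counting of an ordinary $Z'$ model, and the Goldstone equivalence follows from its gauge invariance. Yet the photon couplings of $t_R$ and $t_L$ are multiplied by different factors, $F$ and $(3+F)/4$, while the $Wtb$ coupling is unchanged.

The common shape found in \cite{Renard} is thus not necessary, once the additional exchanges of a gauge invariant theory are allowed. It is not sufficient either, since a common shape (\ref{FF}) violates (\ref{log}).

\subsection{3rd step: inclusive processes}

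\noindent\underline{Inclusive distributions $e^+e^-\to h+$ anything}\\
Take $h=H,Z,W$ or $t$, with reduced momentum $x=2p/\sqrt s$ and angle $\theta$. The yield in a bin of $(x,\theta)$ is obtained by weighting each event with the number of particles $h$ in the bin. This weight is non-negative and independent of $E$. It becomes symmetric when $h$ at $(x,\theta)$ is counted together with $\bar h$, of opposite helicity, at $(x,\pi-\theta)$. Hence (\ref{area}), (\ref{log}) and (\ref{price}) hold in each such bin, for each polarization.

Ref.\cite{Renard} gives these distributions at $\sqrt s=4$ TeV. A deficit at one energy is allowed, but it must be compensated at other energies {\it in the same bin}. An excess at other values of $x$, or in another polarization, does not help.\\

\noindent\underline{A change of shape requires a larger rate}\\
Divide a sample into symmetric bins $j$. Let $P_j>0$ be their SM fractions and $Q_j(E)$ their actual fractions. The ratio in bin $j$ is $r_j=rQ_j/P_j$, so
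\bq
\ln r=\sum_jP_j\ln r_j+\sum_jP_j\ln\frac{P_j}{Q_j}.
\eq
Applying (\ref{log}) to each $r_j$ gives
\bq
\int_0^\infty\frac{dE}{E^2}\ln r\ \ge\ \int_0^\infty\frac{dE}{E^2}\sum_jP_j\ln\frac{P_j}{Q_j(E)}.\label{shape}
\eq
The sum is a relative entropy, which is positive unless $Q_j=P_j$ for all $j$. A distortion of the $x$ or $\theta$ spectrum over any energy interval therefore gives a strictly positive lower bound on $I[r]$ for the whole sample.\\

\noindent\underline{Total rate and unitarity}\\
Now let $\sigma$ be the total cross section into the composite sector, for given beam helicities and with one gauge boson exchanged. The beams couple to a hermitian current, which creates a state $\psi(E)$ of angular momentum 1. We normalize it so that $\|\psi\|^2=r$. Let $e_{\rm out}$ and $e_{\rm in}$ be the unit two-particle out and in states with the SM wave function. The use of the overlaps of such three states is taken from the form factor bootstrap \cite{KKP}.

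By (\ref{f}), $\langle e_{\rm out}|\psi\rangle=f$. This is an average of charge form factors evaluated at $s+i0$. They are real for $s<0$, and the in state selects their value at $s-i0$, so $\langle e_{\rm in}|\psi\rangle=f^*$. The third overlap is the elastic $S$-matrix element $S(E)=\langle e_{\rm out}|e_{\rm in}\rangle$, with $|S|\le1$. Thus
\bq
0\le\Big\|\psi-\frac{e_{\rm out}+e_{\rm in}}2\Big\|^2=r-1-2\,\re(f-1)-\frac{1-\re S}2.
\eq
Multiply by $\sigma_\SM$ and integrate. If the area excess is finite, (\ref{interf}) removes the term in $f$, and
\bq
\int_0^\infty dE\,(\sigma-\sigma_\SM)\ \ge\ \int_0^\infty dE\;\sigma_\SM\,\frac{1-\re S}2.\label{unit1}
\eq
If the excess is infinite, (\ref{unit1}) is trivial. By the optical theorem, $(1-\re S)/2$ is the total cross section of the two composite particles in this partial wave, in units of its unitarity limit. Their mutual interaction thus imposes a minimal excess in $e^+e^-$ annihilation.

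Next write $f=|f|e^{i\varphi}$ and $v=e^{i\varphi}e_{\rm out}+e^{-i\varphi}e_{\rm in}$. Then $\langle v|\psi\rangle=2|f|$ and $\|v\|^2\le2+2|S|$. The Schwarz inequality gives $r\ge2|f|^2/(1+|S|)$. With (\ref{logf}) we obtain
\bq
\int_0^\infty\frac{dE}{E^2}\ln r\ \ge\ \int_0^\infty\frac{dE}{E^2}\,\ln\frac2{1+|S(E)|}.\label{unit2}
\eq
Any inelasticity makes (\ref{log}) strict for the total rate.\\

\noindent\underline{A test at finite energy}\\
The excess required above $E_0$ can be probed from below $E_0$, through the vacuum polarization in $e^+e^-\to\mu^+\mu^-$. Let $R_Y(E)$ be the spectral density of the hypercharge current, normalized to 1 for a massless Dirac fermion of unit hypercharge. In the dispersive representation of the oblique parameter $Y$ \cite{oblique}, the states above $E_0$ contribute
\bq
Y_>=\frac{g'^2m_W^2}{6\pi^2}\int_{E_0}^\infty\frac{dE}{E^3}\,R_Y(E).
\eq
For $s\ll E_0^2$ they change the $B$ exchange amplitude by a relative amount of size $Y_>s/m_W^2$.

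Consider one pair production channel with $e^-_R$ beams. It has $R_Y\ge wr$, where $w=2/3$ for $t_R$ pairs and $w=1/16$ for $Z_LH$. Since $\int d\nu\,\ln(E_0/E)=-1$, concavity gives
\bq
E_0^2\int_{E_0}^\infty\frac{dE}{E^3}\,r=\int d\nu\;r\,\frac{E_0}E\ \ge\ e^{D-1}.
\eq
Therefore
\bq
Y_>\,\frac{E_0^2}{m_W^2}\ \ge\ \frac{g'^2w}{6\pi^2}\;e^{D-1}.\label{Y}
\eq
Take the form factor (\ref{FF}) for $t_R$, with $g'^2=0.13$ and $D$ from (\ref{D}). For $E_0=2M$ the right side is $0.15$, which means $Y_>\ge6\times10^{-5}$ if $E_0=4$ TeV. For $E_0=2.5M$ it is $1.5$, so the vacuum polarization is no longer a small correction. A Born description with this form factor cannot be consistently extended that far.

\subsection{Remaining steps}

The sum rules have been derived for vanishing SM masses. With a mass $m$, the region $E\lesssim m$ should contribute $O(m/M^2)$ to $I[r]$, compared with the natural size $1/M$. This is a power counting estimate and not a proved bound. SM radiative corrections, which are large at several TeV, must be accounted for before comparing with data.

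The derivation applies without change to $\mu^+\mu^-$ annihilation and, at parton level, to the annihilation of elementary quarks. It does not cover $gg$, $\gamma\gamma$ or vector boson fusion processes, in which the composite sector is probed at spacelike momenta. Some such restriction is unavoidable. For instance, (\ref{ex}) is smaller than 1 for all $s<0$, so it suppresses $et\to et$ at all energies.

Finally, our converse concerns one ratio at a time. We have not classified the joint constraints on several channels.

\section{Summary}

We have combined the CSM low energy limit with causality, for $e^+e^-$ annihilation at Born level in the SM couplings and with the SM masses neglected.\\

Step 1: in every symmetric observable the interference with the SM integrates to zero over $\sqrt s$. This gives the area rule (\ref{area}). The same analyticity gives the logarithmic rule (\ref{log}).\\

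Step 2: for a positive bounded rational pair production ratio, (\ref{log}) is necessary and sufficient. Decreasing form factors violate it, and their use up to an energy $E_0$ implies the excess (\ref{price}). Eq.(\ref{Fr}) gives causal shapes which can replace them, together with a model in which the Goldstone equivalence holds.\\

Step 3: the sum rules hold in each symmetric bin of the inclusive $H,Z,W,t$ distributions. Shape distortions and final state interactions increase the required excess, and a measured deficit gives the lower bound (\ref{Y}) on the high energy contribution to $Y$.

\end{document}
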